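# The exact rate in the Bernstein–von Mises theorem for Bayesian survival analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study posterior distributions in the right-censoring model for non-conjugate priors on the log-hazard. For the Haar–Laplace prior of Castillo and van der Pas, we determine the exact order of the distance between the posterior of the cumulative hazard and its Gaussian limit. The result covers every number of bins, every continuous lifetime distribution and every censoring distribution that leaves subjects at risk at the end of the study. Fine histograms reach the order $\log n/\sqrt n$, which no prior can improve. More generally, a posterior that recovers the hazard at supremum-norm rate $\varepsilon_n$ stays at distance at least of order $\log n/(\sqrt n\,\varepsilon_n)$ from the limit, and this bound is attained at every Hölder regularity. We also treat dependent Gamma priors, and the survival function on its whole support. The proofs rest on a finite-sample coupling that traps the posterior between two shifts of one random walk.

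## 1. Introduction

Piecewise constant hazards are a standard tool in Bayesian survival analysis, and their credible bands are commonly read as confidence bands. This reading relies on a Bernstein–von Mises (BvM) theorem for the cumulative hazard. A user has to choose the number $K$ of bins. It is then natural to ask which choices are valid, how large the Gaussian approximation error is, and whether another prior would make it smaller.

Castillo and van der Pas [6] proved the BvM theorem for non-conjugate priors on the hazard, using the multiscale method of [5]. Their Theorem 1 concerns a Haar series with Laplace coefficients. It assumes a Hölder log-hazard and a censoring density bounded above and below. For $K$ of order $\sqrt n$ or $\sqrt{n/\log n}$, it gives convergence to the Gaussian limit, without a rate. It also gives the minimax supremum-norm rate for the hazard when $K$ is tuned to a regularity $\beta\le1$. Ning and Castillo [17] extended this theory to the Cox model for $\beta>1/2$.

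Earlier results use conjugacy. Kim and Lee [10] proved the BvM theorem on a bounded interval for priors neutral to the right. For the Dirichlet process without censoring, Ray and van der Vaart [18], refining Lo [14], obtained the rate $\log n/\sqrt n$ for a Gaussian process indexed by the empirical distribution function. For the fixed limit process their rate is $n^{-1/4}(\log n)^{3/4}$. Frequentist strong approximations under censoring are given in [4, 16], and limit theorems on the whole support in [9, 20]. We know of no earlier rate in the functional BvM theorem for a non-conjugate prior on the hazard.

We have three aims. The first is to replace the convergence statement of [6] by matching upper and lower bounds, with no smoothness assumption and no restriction on $K$. The second is to find the best accuracy available to any prior, with or without a requirement on the estimation of the hazard. The third is to remove the end-of-study condition for the survival function.

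Our main tool compares the posterior with a Bayesian bootstrap for censored data, in the spirit of Lo [15] and in the Poisson form of Kim and Lee [11]. It combines several known ideas: generating a posterior draw from imagined future data [8], urns as birth processes [2, 3], and monotone constructions from a single Poisson measure [7, 12]. It also uses integration by parts under the posterior, as in Stein's method; see [19] for that method in semiparametric BvM theory. Positivity, which drives our lower bound, appears as an obstacle to Gaussian approximation of empirical processes in [21].

Section 2 describes the model. Section 3 introduces the priors and states the central result. Section 4 contains the general theorems, Section 5 a discussion, and Section 6 the proofs.

## 2. The right-censoring model

The lifetimes $T_1,\dots,T_n$ are i.i.d. with survival function $S_0=e^{-\Lambda_0}$. They are independent of i.i.d. censoring times $T_i^c$, and $\bar G(t)=P(T_1^c\ge t)$. The data $X$, with law $P_0$, record $Y_i=T_i\wedge T_i^c$ and whether $T_i\le T_i^c$. For $t\in[0,1]$, put

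$$N(t)=\#\{i:T_i\le t\wedge T_i^c\},\qquad R(t)=\#\{i:Y_i\ge t\},\qquad M_0(t)=S_0(t)\bar G(t).$$

The Nelson–Aalen estimator is $\hat\Lambda_n=\int_0^\cdot dN/R$. Except in Section 4.5, we assume:

**(M₀)** $S_0$ is continuous, $S_0(0)=1$, $S_0(1)<1$ and $M_0(1)>0$.

Neither distribution needs a density. When $\Lambda_0$ has one, it is denoted by $\lambda_0$.

The limit process is $\mathbb G=W\circ U_0$, where $W$ is Brownian motion and $U_0=\int_0^\cdot d\Lambda_0/M_0$. Let $\mathcal B(P,P')$ be the supremum of $|\int f\,d(P-P')|$ over functions $f$ on $D[0,1]$ with $\sup|f|+\mathrm{Lip}(f)\le1$, where $D[0,1]$ carries the supremum norm. Our object of study is

$$\mathcal B_n=\mathcal B\big(\mathcal L(Z_n\mid X),\mathcal L(\mathbb G)\big),\qquad Z_n=\sqrt n(\Lambda-\hat\Lambda_n).$$

The BvM theorem holds when $E_0\mathcal B_n\to0$.

*Notation.* The bins are $I_j=(t_{j-1},t_j]$, with $t_j=j/K$. For a function $x$, we write $x(I)$ for its increment over an interval $I$, $\omega(x)$ for its largest oscillation over a closed bin, and $x^K$ for its linear interpolant at the points $t_j$. The Hölder ball $\mathcal H(\beta,D)$ includes a bound $D$ on the function and its derivatives of order less than $\beta$.

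Constants $c,C,n_0$ depend only on $S_0(1)$, $M_0(1)$ and the fixed parameters of the statement. They never depend on $K$. Finite-sample bounds are asserted for $n\ge n_0$.

## 3. Priors and a first look at the results

### 3.1 Priors on the log-hazard

Let $\mathcal V_{K,q}$ be the space of functions that are polynomials of degree at most $q$ on each bin. The log-hazard $r=\log\lambda$ receives a prior $\Pi$ with Lebesgue density $e^{-V}$ on $\mathcal V_{K,q}$, where $V$ is locally Lipschitz. For $q=0$ we speak of a *histogram prior*, with heights $\lambda_j=e^{r_j}$. We put $\Lambda=\int_0^\cdot\lambda$ and $S=e^{-\Lambda}$. The posterior density is proportional to

$$\exp\Big(\int_0^1r\,dN-\int_0^1e^rR\,dt-V(r)\Big).$$

For $q=0$ the likelihood is bounded, so the posterior is always defined. For $q\ge1$ it is defined almost surely when $\lambda_0$ exists and is positive, by Fubini's theorem.

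With $\|g\|_{BV}$ the supremum norm plus the total variation on $(0,1]$, consider the following condition, in which $A$ does not depend on $K$ or $n$:

**(L)** $|V(r+g)-V(r)|\le A\|g\|_{BV}$ for all $r,g\in\mathcal V_{K,q}$.

We use three families.

* **Haar–Laplace priors**, as in [6, Theorem 1]. Here $K=2^{L+1}$, and the Haar coefficients of $r$ up to level $L$ are i.i.d. standard Laplace. A coefficient of $g$ at level $l\ge0$ is at most $2^{-l/2-1}$ times the oscillation of $g$ on the corresponding support. Summing shows that (L) holds with $A=2$.
* **Total variation priors.** For any $q$, $V(r)=A\|r\|_{BV}+\text{const}$ satisfies (L).
* **Markov histograms**, with $V(r)=\phi_0(r_1)+\sum_{j<K}\phi(r_{j+1}-r_j)$. Condition (L) holds if $\phi_0,\phi$ are Lipschitz, as for the dependent log-Laplace prior of [6]. The dependent Gamma and log-normal priors are treated in Section 4.6.

### 3.2 The exact order of the error

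With $g_j$ i.i.d. standard normal, define

$$b_K=\|\Lambda_0-\Lambda_0^K\|_\infty,\qquad w_K=E\max_{j\le K}|g_j|\,\Lambda_0(I_j)^{1/2},$$

$$\delta_{n,K}=1\wedge\Big(\sqrt n\,b_K+w_K+\frac{\log n}{\sqrt n}\Big).$$

**Theorem 1.** *Assume (M₀). For the Haar–Laplace prior with any cut-off, and more generally for every histogram prior satisfying (L),*

$$c\,\delta_{n,K}\le E_0\mathcal B_n\le C\,\delta_{n,K}.$$

*In particular, the BvM theorem holds if and only if $K\to\infty$ and $\sqrt n\,b_K\to0$. If $\lambda_0$ is bounded and $K\ge n/\log n$, the error is of order $\log n/\sqrt n$, and no prior achieves a smaller order.*

There is thus no upper limit on $K$. Every continuous lifetime distribution is covered once $K$ grows fast enough. If $\lambda_0$ lies between two positive constants and $K\ge2$, then $w_K\asymp\sqrt{\log K/K}$ and $b_K\lesssim1/K$.

Two examples show what the criterion says about the cut-offs of [6].

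* Let $\lambda_0(t)=1+t^\beta$ with $\beta\le1$, so that $b_K\asymp K^{-1-\beta}$. For $K\asymp(n/\log n)^{1/(2\gamma+1)}$, the sufficient condition $\gamma<\beta+1/2$ of [6] is also necessary.
* Let $\lambda_0=1+\mathbf 1_{(1/3,1]}$, so that $b_K=2/(9K)$ for dyadic $K$. The BvM theorem then fails for $K=O(\sqrt n)$ and holds for $K/\sqrt n\to\infty$.

## 4. Main results

### 4.1 A finite-sample coupling

The prior enters only through its derivatives in the directions of step functions:

$$\dot V_k(r)=\partial_xV(r+x\mathbf 1_{(0,t_k]})\big|_{x=0},\qquad \dot V=\max_k|\dot V_k|,\qquad \sigma_n^2=E[\dot V^2\mid X].$$

These derivatives exist almost everywhere. Under (L), $\dot V\le2A$. Put $Q(t)=\int_0^tR\,d\Lambda$. Let $\Gamma_l=\xi_1+\dots+\xi_l$, with $\Gamma_0=0$, be a random walk with standard exponential steps.

**Theorem 2.** *Fix any data for which the posterior is defined and $\sigma_n<\infty$. One can construct jointly a posterior draw $r$, the walk $\Gamma$ and a random integer $\kappa\ge0$ such that*

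$$\Gamma_{(N(t_k)-\kappa)_+}\le Q(t_k)\le\Gamma_{N(t_k)+\kappa}\qquad\text{for all }k\le K. \tag{1}$$

*Moreover $E\kappa\le1+2\sigma_n$. Under (L) one may take $\kappa=\lceil2A\rceil$.*

Under (L), the whole effect of the prior is therefore bounded by that of adding or removing a fixed number of events. No assumption is made on how the data were generated.

### 4.2 Rates in the Donsker theorem

**Theorem 3.** *Under (M₀), every histogram prior satisfies*

$$c\,\delta_{n,K}\le E_0\mathcal B_n\le C\,\delta_{n,K}+C\,E_0\big[1\wedge(\sigma_n/\sqrt n)\big].$$

**Corollary 1.** *Assume (M₀), (L), $q=0$ and that $\lambda_0$ is bounded. Let $\rho_\alpha$ be the posterior $(1-\alpha)$-quantile of $\|\Lambda-\hat\Lambda_n\|_\infty$. Then*

$$\sup_{0<\alpha<1}\big|P_0(\|\Lambda_0-\hat\Lambda_n\|_\infty\le\rho_\alpha)-(1-\alpha)\big|\le C\Big(\sqrt n\,b_K+\sqrt{\frac{\log n}K}+\frac{\log n}{\sqrt n}\Big).$$

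### 4.3 A lower bound for all priors

**Theorem 4.** *Assume (M₀). Let $a>0$ and $n^{-1/2+a}\le\varepsilon_n\le1$. Let $\Lambda$ have any data-dependent distribution under which the event*

$$\Lambda(I)\ge(1-\varepsilon_n)\Lambda_0(I)\quad\text{for all intervals }I\subset[0,1] \tag{2}$$

*has probability tending to one, in $P_0$-probability. Then*

$$P_0\Big(\mathcal B_n\ge c\,\frac{\log n}{\sqrt n\,\varepsilon_n}\Big)\to1.$$

For $\varepsilon_n=1$, condition (2) only says that $\Lambda$ is nondecreasing, so the bound $\log n/\sqrt n$ applies to every posterior. If $\lambda_0$ is bounded away from zero, supremum-norm contraction of the hazard at rate $\varepsilon_n$ implies (2), with $\varepsilon_n$ replaced by $1\wedge C\varepsilon_n$.

### 4.4 Supremum-norm rates and the optimal trade-off

Put $K_\beta=(n/\log n)^{1/(2\beta+1)}$.

**Theorem 5.** *Assume (M₀), (L) and $\log\lambda_0\in\mathcal H(\beta,D)$ with $0<\beta\le q+1$. There is $c_0>0$ such that, for $K_\beta/2\le K\le c_0n/\log n$ and $\varepsilon=\sqrt{K\log n/n}$,*

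$$E_0\Pi\big[\|\lambda-\lambda_0\|_\infty>C\varepsilon\mid X\big]\le\frac Cn,\qquad E_0\mathcal B_n\le C\,\frac{\log n}{\sqrt n\,\varepsilon}.$$

As $K$ varies, $\varepsilon$ runs from the minimax rate $(\log n/n)^{\beta/(2\beta+1)}$, see [6], to a constant. For every $\beta>0$ and throughout this range, Theorems 4 and 5 show that the best attainable relation is

$$(\text{supremum-norm rate for }\lambda)\times(\text{BvM error for }\Lambda)\asymp\frac{\log n}{\sqrt n}.$$

In particular, the smallest BvM error compatible with the minimax rate is

$$n^{-1/(4\beta+2)}(\log n)^{(\beta+1)/(2\beta+1)}.$$

For $\beta\le1$ the Haar–Laplace prior attains it. A prior that adapts to all $\beta>0$ cannot have a polynomial BvM rate at a positive, infinitely smooth hazard.

### 4.5 The survival function on its whole support

Suppose now that $S_0$ is continuous, with $S_0(0)=1$ and $S_0(1)=0$. A fixed change of time brings any continuous lifetime law on $(0,\infty)$ to this form. Let $\tau$ be the first zero of $S_0$ and put $\hat S_n=e^{-\hat\Lambda_n}$. Define $\Sigma_0=-S_0\mathbb G$ on $[0,\tau)$ and $\Sigma_0=0$ on $[\tau,1]$.

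**Theorem 6.** *The process $\Sigma_0$ is well defined and continuous if and only if*

$$\int_0^\tau\exp(-\eta\,\bar G/S_0)\,d\Lambda_0<\infty\qquad\text{for all }\eta>0. \tag{3}$$

*Suppose this holds. Take a histogram prior satisfying (L), with $\max_jP(T_1\in I_j)=O(1/n)$. Then*

$$\mathcal B\big(\mathcal L(\sqrt n(S-\hat S_n)\mid X),\mathcal L(\Sigma_0)\big)\to0\quad\text{in probability},$$

*and $\sqrt n(\hat S_n-S_0)$ converges in law to $\Sigma_0$. Both statements refer to the supremum norm on all of $[0,1]$.*

So the BvM theorem holds whenever its limit exists as a continuous process. Gill's condition $\int(S_0/\bar G)\,d\Lambda_0<\infty$ from [9] implies (3). The tail estimate in the proof is a standard blocking argument; the new step is the passage from the non-conjugate posterior to the bootstrap.

### 4.6 Application to dependent Gamma priors

The prior of Arjas and Gasbarra [1], used in the simulations of [6], is the Markov histogram with $\phi(x)=\alpha(e^x-x)$ and $\phi_0(x)=\beta_0e^x-\alpha_0x$, up to additive constants. Quadratic $\phi,\phi_0$ give the dependent log-normal prior. Neither satisfies (L).

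**Theorem 7.** *Consider a Markov histogram with $\phi,\phi_0$ convex, continuously differentiable and such that $|\phi'(x)|+|\phi_0'(x)|\le Ce^{|x|}$. Assume (M₀) and that $\lambda_0$ lies between two positive constants. There is $c_0>0$ such that, for $K\le c_0n/\log n$,*

$$E_0\mathcal B_n\asymp\delta_{n,K}.$$

*If also $\log\lambda_0\in\mathcal H(\beta,D)$ with $0<\beta\le1$, and $K\ge K_\beta/2$, then $E_0\Pi[\|\lambda-\lambda_0\|_\infty>C\sqrt{K\log n/n}\mid X]\to0$.*

For the dependent Gamma prior, this removes the restriction $\beta>1/2$ from these two conclusions of [6, Theorem 5]. The optimal order $\log n/\sqrt n$ is reached with $K\asymp n/\log n$.

## 5. Discussion

When the target is the cumulative hazard, the results favour much finer histograms than the choice $K\approx\sqrt{n/\log n}$ recommended in [6]. For a positive Lipschitz hazard, that choice gives an error of order $n^{-1/4}(\log n)^{3/4}$. Theorem 4 shows that some such loss is unavoidable if the same posterior must also estimate the hazard well.

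Several questions remain open here. We identify orders, not constants, and we do not claim that the coverage bound of Corollary 1 is optimal. Theorem 5 requires knowledge of $\beta$ to reach the minimax rate. Theorem 7 does not cover $K\gg n/\log n$. Finally, the coupling needs step functions in the parameter space, so it does not apply to the smooth wavelet priors of [6].

## 6. Proofs

### 6.1 Proof of Theorem 2

The data are fixed. Let $u_j=Q(I_j)$ and $|u|=\sum_ju_j$.

*Auxiliary counts.* Draw $r$ from the posterior. Given $r$, let $m(s)=(m_1(s),\dots,m_K(s))$, $s\ge0$, be independent Poisson processes with rates $u_j$. Then $m(s)/s\to u$ almost surely.

Given the path up to time $s$, with $m(s)=m$, the law of $r$ is the posterior reweighted by $u^me^{-s|u|}$, where $u^m=\prod_j u_j^{m_j}$. Write $E_{s,m}$ for expectation under this law.

The density of a path up to time $s$ is $\pi(s,m(s))$, where $\pi(s,m)=E[u^me^{-s|u|}\mid X]$. Raising $m_j$ by one multiplies $\pi$ by $E_{s,m}u_j$, and $-\partial_s\log\pi=\sum_jE_{s,m}u_j$. Hence $m$ is the Markov jump process whose $j$th coordinate increases at rate $E_{s,m}u_j$.

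*Integration by parts.* Put $\bar m_k=m_1+\dots+m_k$. Along a line $x\mapsto r+x\mathbf 1_{(0,t_k]}$, the reweighted density has logarithmic derivative

$$N(t_k)+\bar m_k-(1+s)Q(t_k)-\dot V_k.$$

On almost every such line the density is locally absolutely continuous and integrable. It therefore tends to zero along some sequences going to $\pm\infty$.

Integrate its derivative between these points. Use monotone convergence for the term in $Q(t_k)$ and dominated convergence for the others, and then integrate over the lines. This gives

$$c_k(s,m):=(1+s)E_{s,m}Q(t_k)=N(t_k)+\bar m_k-E_{s,m}\dot V_k. \tag{4}$$

In particular, all the rates are finite.

Define $\kappa=\lceil\sup_sE_{s,m(s)}\dot V\rceil$, a function of the path $m$. The process inside the supremum is a martingale, so Doob's inequality gives $E\kappa\le1+2\sigma_n$. Under (L), $\kappa\le\lceil2A\rceil$. By (4) and continuity in $s$, for all $s>0$ and all $k$,

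$$|c_k(s,m(s-))-N(t_k)-\bar m_k(s-)|\le\kappa. \tag{5}$$

*Monotone construction.* Take a Poisson random measure on $(0,\infty)^2$ with intensity $(1+s)^{-1}ds\,dz$, and set $c_0(s,m)=0$. At an atom $(s,z)$, increase $m_j$ if

$$c_{j-1}(s,m(s-))<z\le c_j(s,m(s-)).$$

This process has the rates found above, hence the same law, and (5) holds for it. The sum $\bar m_k$ jumps exactly when $z\le c_k(s,m(s-))$.

For each integer $v\ge0$, let $\Xi_v$ start at zero and increase by one at the atoms with $z\le v+\Xi_v(s-)$. Induction over the jumps gives $\Xi_{v-1}\le\Xi_v$.

The differences $\Xi_v-\Xi_{v-1}$ jump when $z$ falls in disjoint intervals of lengths $1+\Xi_v-\Xi_{v-1}$. They are therefore independent birth processes, with rate $(1+l)/(1+s)$ in state $l$. By the first step of the proof, this is the law of a Poisson process with a standard exponential random rate. Consequently $\Xi_v(s)/s\to\Gamma_v$, where $\Gamma$ is a walk with standard exponential steps.

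Now fix a realisation and let $v=N(t_k)+\kappa$. If $\bar m_k(s-)\le\Xi_v(s-)$ and $\bar m_k$ jumps at $s$, then (5) gives $z\le v+\Xi_v(s-)$, so $\Xi_v$ jumps too. Hence $\bar m_k\le\Xi_v$ at all times.

The same argument gives $\Xi_v\le\bar m_k$ for $v=N(t_k)-\kappa>0$, and $\Xi_0=0$. This comparison is pathwise, so it does not matter that $\kappa$ is random.

Divide by $s$, let $s\to\infty$, and draw $r$ from its conditional posterior law given $u=\lim m(s)/s$. This proves (1), which remains true when $\kappa$ is increased. ∎

### 6.2 Gaussian approximations

Below, "with high probability" (w.h.p.) means with probability at least $1-Cn^{-2}$. Let $\nu(x)$ count the points in $[0,x]$ among $n$ independent uniform points of $[0,n]$.

We use two theorems of Komlós, Major and Tusnády (KMT) [13]. One can construct a Brownian motion $B$, and a Brownian bridge $B^\circ$ on $[0,n]$, such that each of

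$$\max_{l\le n}|\Gamma_l-l-B(l)|,\qquad\sup_{x\le n}|\nu(x)-x-B^\circ(x)|$$

exceeds $C\log n+y$ with probability at most $Ce^{-cy}$.

The first lemma replaces the empirical clock by the true one without the usual fourth-root loss.

**Lemma 1.** *There are processes $B,B'$, each a standard Brownian motion conditionally on $\nu$, such that $\sup_{x\le n}|B(\nu(x))-B'(x)|\le C\log n$ w.h.p.*

*Proof.* Halve $[0,n]$ repeatedly until the intervals have length $\ell\in[\log n,2\log n)$. Call these intervals leaves, and their endpoints grid points. For each dyadic interval $I$ met on the way, let $o_I$ be the oscillation of $\nu(x)-x$ on $I$. Put

$$v=\max_{\text{leaves }I^*}\ \sum_{I\supset I^*}o_I^2/|I|.$$

We first show that $v\le C\log n$ w.h.p. Write $B^\circ(x)=\tilde B(x)-x\tilde B(n)/n$, with $\tilde B$ a Brownian motion. The KMT error contributes at most $C(\log n)^2/\ell$ to each sum. The linear term contributes at most $C\tilde B(n)^2/n$. Both are $O(\log n)$ w.h.p.

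For the contribution of $\tilde B$, fix a chain $I^0\supset\dots\supset I^d=I^*$. Let $J_l=I^l\setminus I^{l+1}$ for $l<d$, and $J_d=I^d$. The variables $\chi_l=\mathrm{osc}(\tilde B,J_l)/|J_l|^{1/2}$ are i.i.d. with Gaussian tails, and

$$\mathrm{osc}(\tilde B,I^l)/|I^l|^{1/2}\le\sum_{l'\ge l}2^{-(l'-l)/2}\chi_{l'}.$$

By Young's convolution inequality, the contribution is at most $C\sum_l\chi_l^2$. For small $c$ we have $E\exp(c\sum_l\chi_l^2)\le2^{d+1}\le2n$. Markov's inequality and a union bound over the leaves prove the claim.

Next, let $a$ be either of the clocks $\nu$ and $\mathrm{id}$. If the two halves of $I=[s,t]$ have $a$-increments $p,p'$, put

$$\varphi_I^a(x)=\frac{\min\{(a(x)-a(s))p',\ (a(t)-a(x))p\}}{\sqrt{pp'(p+p')}},\qquad x\in I.$$

Set $\varphi_I^a=0$ outside $I$, or if $pp'=0$. Take standard normal variables $g,g_I$, independent of each other and of $\nu$. By Lévy's midpoint construction,

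$$W_a(x)=g\,a(x)/\sqrt n+\sum_{I\text{ not a leaf}}g_I\varphi_I^a(x)$$

has, at the grid points and given $\nu$, the law of Brownian motion evaluated at $a(x)$. Use the same variables for both clocks, and complete $W_\nu$ and $W_{\rm id}$ to Brownian motions $B$ and $B'$.

We have $|\varphi_I^\nu-\varphi_I^{\rm id}|\le Co_I/|I|^{1/2}$. Indeed, if $o_I\le|I|/4$, then $p,p'\in[|I|/4,3|I|/4]$, and the formula is Lipschitz in the four increments with constant $C|I|^{-1/2}$. Otherwise both functions are at most $(|I|+o_I)^{1/2}\le Co_I/|I|^{1/2}$.

Thus, given $\nu$, the difference $W_\nu(x)-W_{\rm id}(x)$ is centred Gaussian with variance at most $Cv$. Its maximum over the grid is at most $C\log n$ w.h.p.

On a leaf, either clock advances by at most $\ell+\sqrt{v\ell}\le C\log n$. The Brownian oscillations over these at most $2n$ time intervals are also at most $C\log n$ w.h.p. ∎

For left-continuous monotone $f$ and càdlàg $x$ with $x(0)=0$, we shall use

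$$\int_{(0,t]}f\,dx=f(t)x(t)-\int_{[0,t)}x(s)\,df(s+). \tag{6}$$

With $\Gamma$ independent of $X$, define

$$\Lambda^*=\int_0^\cdot\frac{d\Gamma_N}R,\qquad\mathbb M=N-\int_0^\cdot R\,d\Lambda_0,\qquad H=\int_0^\cdot M_0\,d\Lambda_0.$$

Here $\Lambda^*$ is the Bayesian bootstrap. The process $\mathbb M$ is a martingale with covariance $nH(s\wedge t)$.

**Lemma 2.** *Assume (M₀). There are Brownian motions $B_1,B_2$, with $B_1$ independent of $X$, such that the following hold w.h.p., where $\mathbb G_i=\int_0^\cdot M_0^{-1}d(B_i\circ H)$ has the law of $\mathbb G$:*

$$\|R/n-M_0\|_\infty\le C\sqrt{\log n/n}, \tag{7}$$

$$\|\Gamma_N-N-\sqrt nB_1\circ H\|_\infty+\|\mathbb M-\sqrt nB_2\circ H\|_\infty\le C\log n, \tag{8}$$

$$\|\sqrt n(\Lambda^*-\hat\Lambda_n)-\mathbb G_1\|_\infty+\|\sqrt n(\hat\Lambda_n-\Lambda_0)-\mathbb G_2\|_\infty\le C\log n/\sqrt n. \tag{9}$$

*If $\lambda_0$ is bounded, then also w.h.p.*

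$$\omega(\Gamma_N-N)+\omega(\mathbb M)\le C\big(\sqrt{n\log n/K}+\log n\big). \tag{10}$$

*Proof.* The Dvoretzky–Kiefer–Wolfowitz inequality gives (7).

Assign to subject $i$ the point $nH(Y_i)$ if it has an event in $[0,1]$, and an independent uniform point of $(nH(1),n]$ otherwise. As $H$ is continuous, these points are i.i.d. uniform on $[0,n]$, and $N=\nu(nH)$. Take $B,B'$ from Lemma 1, and attach $\Gamma$ to $B$ by KMT. Given $X$, the walk $\Gamma$ and the process $B_1=n^{-1/2}B'(n\,\cdot)$ have their prescribed laws. This proves the first part of (8).

For the second part, encode subject $i$ by $Y_i$ if it has an event in $[0,1]$, and by $2+(Y_i\wedge1)$ otherwise. Then

$$\mathbb M=(N-nH)-\int_0^\cdot(R-nM_0)\,d\Lambda_0$$

is a bounded linear image of the centred empirical counting function of the codes. Apply KMT to that function. The image of the bridge is Gaussian with covariance $nH(s\wedge t)$, so it has the form $\sqrt nB_2\circ H$.

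Now let $f=n/R-1/M_0$. By (7), $\|f\|_\infty\le C\sqrt{\log n/n}$ w.h.p. By (6) and (8), the two terms of (9) are bounded, up to $C\log n/\sqrt n$, by the suprema of

$$\Big|\int_0^\cdot f\,d(B_1\circ H)\Big|\qquad\text{and}\qquad n^{-1/2}\Big|\int_0^\cdot f\,d\mathbb M\Big|.$$

Given $X$, the first integral is a Gaussian martingale with variance at most $C\log n/n$. In the second, truncate the predictable integrand at $C\sqrt{\log n/n}$. The integral then has jumps at most one and predictable variation at most $C\log n$. The Gaussian maximal inequality and Bernstein's inequality for martingales give (9).

Finally, (10) follows from (8) and the Brownian modulus of continuity at scale $C(K^{-1}\vee n^{-1})$. ∎

The law of $\Gamma$ in Theorem 2 does not depend on the data. We may therefore glue that coupling to the one in Lemma 2 along $(X,\Gamma)$. We work on the resulting space from now on.

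### 6.3 Upper bound in Theorem 3, and Corollary 1

On the event $\sigma_n=\infty$ we simply use $\mathcal B_n\le2$. Elsewhere, put $\Delta=Q-\Gamma_N$. When $R(1)>0$ we have $\Lambda-\Lambda^*=\int_0^\cdot d\Delta/R$. So (6), (7) and (9) give, w.h.p.,

$$\|Z_n-\mathbb G_1\|_\infty\le C(\|\Delta\|_\infty+\log n)/\sqrt n. \tag{11}$$

Since $Ee^{(\xi_1-2)/2}=2/e<1$, the maximal inequality gives $P(\sup_l(\Gamma_l-2l)>y)\le e^{-y/2}$. Hence, w.h.p., $\Gamma_{i+l}-\Gamma_i\le2l+C\log n$ for all $i\le n$ and $l\ge0$. By (1),

$$\max_k|\Delta(t_k)|\le4\kappa+C\log n. \tag{12}$$

Both (11) and (12) hold for every degree $q$.

Now let $q=0$. For $t\in I_j$, put $\theta(t)=\int_{t_{j-1}}^tR\big/\int_{I_j}R$ and

$$\mathcal Rx(t)=x(t)-(1-\theta(t))x(t_{j-1})-\theta(t)x(t_j).$$

Then $\|\mathcal Rx\|_\infty\le\min\{\omega(x),2\|x\|_\infty\}$. Also, $\mathcal R$ annihilates $\int_0^\cdot R\,dx$ whenever $x$ is linear on each bin. In the decomposition

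$$\Delta=\int_0^\cdot R\,d(\Lambda-\Lambda_0^K)-\int_0^\cdot R\,d(\Lambda_0-\Lambda_0^K)-\mathbb M-(\Gamma_N-N),$$

the first term is annihilated by $\mathcal R$, and the second is bounded by $nb_K$, by (6). With (11) and (12), this yields, w.h.p.,

$$\|Z_n-\mathbb G_1\|_\infty\le C\sqrt n\,b_K+\frac C{\sqrt n}\big\{\omega(\mathbb M)+\omega(\Gamma_N-N)+\kappa+\log n\big\}. \tag{13}$$

By (8), the two oscillations may be replaced by $\sqrt n\,\omega(B_i\circ H)$. Rescale each bin to unit time and apply Lévy's maximal inequality in $\ell^\infty_K$. Since $H(I_j)\le\Lambda_0(I_j)$, this gives $E\omega(B_i\circ H)\le4w_K$.

As $\mathbb G_1$ is independent of $X$, we have $E_0\mathcal B_n\le E[2\wedge\|Z_n-\mathbb G_1\|_\infty]$. Together with $E[\kappa\mid X]\le1+2\sigma_n$, this proves the upper bound.

For Corollary 1, let $\delta'$ be the sum in parentheses in its statement. By (10) and (13), $\|Z_n-\mathbb G_1\|_\infty\le C\delta'$ w.h.p. By Markov's inequality, outside a data event of probability $C/n$, the conditional probability that this bound fails is at most $1/n$.

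The distribution function $\Psi$ of $\|\mathbb G\|_\infty$, which has the law of $U_0(1)^{1/2}\sup_{[0,1]}|W|$, is Lipschitz. So, outside that data event, the posterior distribution function of $\|Z_n\|_\infty$ is uniformly within $C\delta'$ of $\Psi$. Hence $\sqrt n\rho_\alpha$ lies between the deterministic quantiles $\Psi^{-1}(1-\alpha\pm C\delta')$, read as $0$ or $\infty$ for arguments outside $(0,1)$.

By (9), the distribution function of $\sqrt n\|\hat\Lambda_n-\Lambda_0\|_\infty$ is uniformly within $C\log n/\sqrt n$ of $\Psi$. The corollary follows. ∎

### 6.4 Lower bounds

*Proof of Theorem 4.* Split $[0,1]$ into

$$p=\big\lceil16\Lambda_0(1)n\varepsilon_n^2/(a\log n)\big\rceil$$

intervals $J_i$ of equal $\Lambda_0$-mass $h=\Lambda_0(1)/p$. For large $n$, $\log p\ge a\log n$. Put $x=\frac12\sqrt{ah\log n}$. Then $x\asymp\log n/(\sqrt n\varepsilon_n)$, and $\sqrt n\varepsilon_nh\le x/2$.

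Call $i$ *good* if $\sqrt n(\hat\Lambda_n-\Lambda_0)(J_i)\le x/2$. W.h.p., all the increments $\sqrt n(\hat\Lambda_n-\Lambda_0)(J_i)$ equal

$$\sqrt n\int_{J_i}\mathbf 1\{R\ge nM_0(1)/2\}\,d\mathbb M/R.$$

Each of these integrals has second moment at most $Ch$. The expected fraction of bad indices is therefore $O(1/\log n)$. With probability tending to one, at least $p/2$ indices are good.

Under (2), $Z_n(J_i)\ge-x$ for every good $i$. The increments $\mathbb G(J_i)$ are independent centred Gaussians with variances at least $h$. So their minimum over any $p/2$ indices is at most $-\sqrt{h\log p}\le-2x$ with probability tending to one.

Given the data, use the test function

$$f(z)=x\wedge\max_{i\text{ good}}(-z(J_i)-x)_+.$$

Its bounded Lipschitz norm is at most $3$. It follows that $\mathcal B_n\ge x(1-o_{P_0}(1))/3$. ∎

For $\varepsilon_n=1$, the error terms in this proof do not depend on the prior. Hence, uniformly over all priors,

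$$E_0\mathcal B_n\ge c\log n/\sqrt n. \tag{14}$$

*Lower bound in Theorem 3.* Let $D_jz$ be the value of $z-z^K$ at the midpoint of $I_j$. The function

$$f(z)=1\wedge\max_j|D_jz+\sqrt nD_j\hat\Lambda_n|$$

vanishes at $Z_n$, because $\Lambda$ is linear on each bin. Its bounded Lipschitz norm is at most $3$.

The variables $D_j\mathbb G$ are independent centred Gaussians with variances $U_0(I_j)/4\ge\Lambda_0(I_j)/4$. Shifting a centred Gaussian makes its absolute value stochastically larger. Therefore

$$3\mathcal B_n\ge E[1\wedge(Y/2)],\qquad Y=\max_j|g_j|\Lambda_0(I_j)^{1/2}.$$

The Gaussian Poincaré inequality gives $\operatorname{Var}Y\le\max_j\Lambda_0(I_j)\le(\pi/2)w_K^2$. Also $w_K\le\Lambda_0(1)^{1/2}\le C$. By the Paley–Zygmund inequality,

$$\mathcal B_n\ge c\,w_K. \tag{15}$$

Finally, choose $t^*$ at which $|\Lambda_0-\Lambda_0^K|=b_K$, and put $Dz=(z-z^K)(t^*)$. Then $E|D\mathbb G|\le Cw_K$. The function $f(z)=1\wedge|Dz+\sqrt nD\hat\Lambda_n|$ also vanishes at $Z_n$ and has norm at most $3$. Moreover,

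$$1\wedge\sqrt n\,b_K\le f(\mathbb G_1)+|D\mathbb G_1|+1\wedge|\sqrt nD(\hat\Lambda_n-\Lambda_0)|.$$

Taking expectations and using (9) gives

$$1\wedge\sqrt n\,b_K\le3E_0\mathcal B_n+Cw_K+C\log n/\sqrt n.$$

With (14) and (15), this completes the proof of Theorem 3. ∎

*Proof of Theorem 1.* Under (L), $\sigma_n\le2A$, so Theorem 3 gives the two bounds. For the equivalence, note that

$$c\sqrt{\Lambda_0(1)/K}\le w_K\le\big(3\Lambda_0(1)\max_j\Lambda_0(I_j)\big)^{1/4}.$$

As $\Lambda_0$ is continuous, $w_K\to0$ if and only if $K\to\infty$. For bounded $\lambda_0$ we have $b_K\le C/K$ and $w_K\le C\sqrt{\log(2K)/K}$. These bounds and (14) give the last assertion. ∎

### 6.5 Proof of Theorem 5

Put $\mu=n/K$. Then $\mu\varepsilon^2=\log n$ and $K^{-\beta}\le C\varepsilon$, and we may assume $\varepsilon\le1$. Work on the data event where (7) holds and $\omega(\mathbb M)\le C\mu\varepsilon$. It occurs w.h.p., by (10).

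Fix a bin $I$. Let $p_0$ be a Taylor polynomial of $\log\lambda_0$, of degree at most $q$, with error at most $CK^{-\beta}$ on $I$. Condition on $r$ outside $I$, and write $r=p_0+g$ on $I$. Let $\|g\|$ denote the supremum norm on $I$.

Markov's inequality for polynomials gives two facts. The extension of $g$ by zero has $\|g\|_{BV}\le C\|g\|$. Also, $|g|\ge\|g\|/2$ on a subinterval of length at least $c/K$.

The conditional log-density of $g$, minus its value at zero, equals

$$\int_Ig\,(dN-e^{p_0}R\,dt)-\int_I(e^g-1-g)e^{p_0}R\,dt,$$

up to a prior term of size at most $C\|g\|$. Integration by parts bounds the first integral in absolute value by

$$C\|g\|\big(\omega(\mathbb M)+\mu K^{-\beta}\big)\le C\mu\varepsilon\|g\|.$$

The second integral is at least $c\mu\min(\|g\|^2,\|g\|)$.

Take $M$ large, and then $c_0=M^{-2}$, so that $M\varepsilon\le1$. For $\|g\|\ge M\varepsilon$, the log-density difference is at most $-cM\mu\varepsilon\|g\|$. For $\|g\|\le1/\mu$, it is at least $-C$.

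Use the coefficients of $g$, after rescaling $I$ to unit length, as coordinates. The conditional probability of $\|g\|\ge M\varepsilon$ is then at most

$$C\mu^{q+1}\int_{\|g\|\ge M\varepsilon}e^{-cM\mu\varepsilon\|g\|}\,dg\le Cn^{q+1-cM^2/2}\le Cn^{-3}.$$

A union bound over the bins gives $\|r-\log\lambda_0\|_\infty\le C\varepsilon$ w.h.p. This proves the first assertion.

On this event, the decomposition $\Delta=\int_0^\cdot R\,d(\Lambda-\Lambda_0)-\mathbb M-(\Gamma_N-N)$ and (10) give $\omega(\Delta)\le C\mu\varepsilon$ w.h.p. By (11) and (12), w.h.p.,

$$\|Z_n-\mathbb G_1\|_\infty\le C\mu\varepsilon/\sqrt n=C\log n/(\sqrt n\,\varepsilon).$$

This proves the second assertion. ∎

### 6.6 Proof of Theorem 6

*The limit.* Choose $\tau_i$ with $S_0(\tau_i)=2^{-i}$ and $\tau_0=0$, and put $\varrho_i=2^i\bar G(\tau_i)$. The block $(\tau_{i-1},\tau_i]$ has $\Lambda_0$-mass $\log2$, and on it $\varrho_i/2\le\bar G/S_0\le2\varrho_{i-1}$. So (3) is equivalent to

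$$\sum_ie^{-\eta\varrho_i}<\infty\qquad\text{for all }\eta>0.$$

If some $\varrho_i$ vanishes, (3) fails and $U_0$ becomes infinite before $\tau$. Otherwise, the increment of $U_0$ over block $i$ lies between $4^{i-1}\log2/\varrho_{i-1}$ and $4^i\log2/\varrho_i$. By the reflection principle and the two Borel–Cantelli lemmas, (3) holds exactly when $2^{-i}$ times the oscillation of $\mathbb G$ on block $i$ tends to zero almost surely. This is equivalent to $S_0\mathbb G\to0$ at $\tau$.

Assume (3) from now on. Then $\varrho_i\to\infty$, and $S_0/\bar G$ is bounded on $[0,\tau)$. Fix $\eta\in(0,1)$, and define $i_n$ by $2^{i_n}\le\sqrt n/\eta<2^{i_n+1}$. For $i\le i_n$,

$$y_i:=nM_0(\tau_i)=n4^{-i}\varrho_i\ge\eta^2\varrho_i.$$

In particular $y_{i_n}\to\infty$. The process $R/(nM_0)$ is a martingale, with variance at most $1/y_{i_n}$ at time $\tau_{i_n}$. By Doob's inequality, with probability tending to one,

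$$nM_0/2\le R\le2nM_0\quad\text{on }[0,\tau_{i_n}]. \tag{16}$$

We work on this event.

*Reduction to the bootstrap.* Here $\kappa$ is constant. Let $d_j=N(I_j)$ and $\mu_j=E_0[N(1)-N(t_j)]$. The $d_j$ are binomial with bounded means $\mu_{j-1}-\mu_j$. Hence

$$E_0\sum_j\frac{d_j^{16}}{(1+\mu_j)^2}\le C\sum_j\frac{\mu_{j-1}-\mu_j}{(1+\mu_j)^2}\le C.$$

Thus $d_j\le O_P(1)(1+\mu_j)^{1/8}$, uniformly in $j$. Since $\Gamma$ is independent of $X$, a union bound also gives

$$\xi_l\le O_P(1)\,(N(1)+\kappa+1-l)^{1/8}\quad\text{uniformly in }l\le N(1)+\kappa.$$

Let $s\in I_j$ with $s\le\tau_{i_n}$. By (1) and monotonicity, $|\Delta(s)|$ is at most the sum of the $\xi_l$ over $(N(t_{j-1})-\kappa)_+<l\le N(t_j)+\kappa$. There are at most $d_j+2\kappa$ terms.

Also $N(1)-N(t_j)\le R(s)$ and $\mu_j\le nM_0(s)\le2R(s)$. Therefore $|\Delta(s)|\le O_P(1)R(s)^{1/4}$, uniformly in $s$. By right-continuity of $\Delta$, the same bound holds with $R(s+)$ for $s<\tau_{i_n}$.

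Formula (6) with $f=1/R$ now gives $|\Lambda-\Lambda^*|\le O_P(1)R^{-3/4}$ on $[0,\tau_{i_n}]$. Consequently, uniformly on that interval,

$$\sqrt nS_0|\Lambda-\Lambda^*|\le O_P(1)\,(S_0/\bar G)^{1/2}(nM_0)^{-1/4}=o_P(1). \tag{17}$$

Lemma 2 applies on each fixed interval $[0,\tau_i]$. With (17) and the delta method, it gives both limit statements on such an interval. It remains to control the tail.

*The tail.* Let $\Theta$ be either $\Lambda^*-\Lambda_0$ or $\hat\Lambda_n-\Lambda_0$. Reveal $\xi_l$ at the $l$th event. Then $\Theta$ is a compensated jump process, with jumps $\xi_l/R$ or $1/R$ occurring at rate $R\,d\Lambda_0$.

For $|x|\le1/2$, both $Ee^{x\xi_1}-1-x$ and $e^x-1-x$ are at most $2x^2$. On block $i$, stop $\Theta$ when $R$ drops below $y_i/2$. For $|\theta|\le y_i/4$, the exponential compensator of $\theta\Theta$ over the block is then at most $4\theta^2/y_i$.

Take $x_i=\eta2^i/\sqrt n\le1$ and $\theta=\pm x_iy_i/8$. The exponential supermartingale inequality gives, for $i\le i_n$,

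$$P\Big(\sup_{\tau_{i-1}\le t\le\tau_i}|\Theta(t)-\Theta(\tau_{i-1})|>x_i,\ \text{(16) holds}\Big)\le2e^{-\eta^2\varrho_i/16}.$$

Choose $i_0$ so that these bounds sum to at most $\eta$ over $i>i_0$. Since $\sqrt n\,\Theta(\tau_{i_0})=O_P(1)$, we can choose $i_1>i_0$ so that $2^{-i_1}\sqrt n|\Theta(\tau_{i_0})|\le\eta$ with probability at least $1-\eta$.

Summing the $x_i$ gives $\sqrt nS_0|\Theta|\le5\eta$ on $(\tau_{i_1},\tau_{i_n}]$. By (17), with probability at least $1-C\eta-o(1)$, both $\sqrt nS_0|\Lambda-\Lambda_0|$ and $\sqrt nS_0|\hat\Lambda_n-\Lambda_0|$ are at most $6\eta$ there.

On that interval $\sqrt nS_0\ge\eta$, so both differences of cumulative hazards are at most $6$. Exponentiating gives

$$\sqrt n\big(|S-S_0|+|\hat S_n-S_0|\big)\le C\eta.$$

This bound extends beyond $\tau_{i_n}$, because the three survival functions are nonincreasing and $\sqrt nS_0(\tau_{i_n})<2\eta$.

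Markov's inequality turns this joint probability bound into a bound for the posterior. Since $\eta$ is arbitrary, $i_1$ may be increased, and $\Sigma_0$ is continuous at $\tau$, the theorem follows. ∎

### 6.7 Proof of Theorem 7

Put $\mu=n/K$, $d_j=N(I_j)$ and $e_j=\int_{I_j}R$. For small $c_0$, binomial tail bounds show that w.h.p. all the $d_j$ and $e_j$ lie in $[c\mu,C\mu]$. Fix such data, and let $E$ denote posterior expectation.

Take $p=\pm\log n$. Decreasing $c_0$ if necessary, we have $|p|\le c\mu/4$. The potential $V$ is bounded below, so the posterior density is at most a constant multiple of $\prod_j\exp(d_jr_j-e_je^{r_j})$. This justifies integration by parts in $r_j$, which gives

$$E\big[\lambda_j^p(p+d_j-e_j\lambda_j-\partial_jV)\big]=0. \tag{18}$$

Furthermore,

$$\sum_j\lambda_j^p\partial_jV=\phi_0'(r_1)\lambda_1^p+\sum_{j<K}\phi'(r_{j+1}-r_j)(\lambda_{j+1}^p-\lambda_j^p).$$

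Multiply this identity by $\operatorname{sign}(p)$. By convexity, replacing each $\phi'(r_{j+1}-r_j)$ by $\phi'(0)$ decreases the sum, which then telescopes. The term involving $\phi_0$ is at least $-|\phi_0'(0)|\lambda_1^p$ if $pr_1\ge0$, by convexity. Otherwise it is at least $-C$, by the growth condition. Thus

$$\operatorname{sign}(p)\sum_j\lambda_j^p\partial_jV\ge-C(1+\lambda_1^p+\lambda_K^p).$$

Sum (18) over $j$ and divide by $\mu$. We obtain

$$E\sum_jx_j^a\le C\Big(1+E\sum_jx_j^{a-1}\Big)$$

in two cases: $x_j=\lambda_j$ with $a=1+\log n$, and $x_j=1/\lambda_j$ with $a=\log n$.

Since $Cx^{a-1}\le x^a/2+C(2C)^{a-1}$, it follows that $E\sum_jx_j^a\le2C+K(2C)^a$. As $a\ge\log K$, the $L^a$ norm of $\max_jx_j$ is bounded by a constant. For $n\ge e^4$ this gives $Ee^{4\|r\|_\infty}\le C$.

Now $\dot V_k=\phi_0'(r_1)-\phi'(r_{k+1}-r_k)$, with the second term absent for $k=K$. Hence $\dot V\le Ce^{2\|r\|_\infty}$, and $\sigma_n\le C$ w.h.p. Theorem 3 gives the first assertion.

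For the second, $\kappa\le\log n$ with probability tending to one. By (10) and (12), with probability tending to one,

$$\max_j\Big|\lambda_je_j-\int_{I_j}R\,d\Lambda_0\Big|\le2\max_k|\Delta(t_k)|+\omega(\Gamma_N-N)+\omega(\mathbb M)\le C\sqrt{\mu\log n}.$$

Divide by $e_j\ge c\mu$. The oscillation of $\lambda_0$ on a bin is at most $CK^{-\beta}\le C\sqrt{K\log n/n}$, which concludes the proof. ∎
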